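\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\numberwithin{equation}{section}

\begin{document}

\title{Instability of the Camassa-Holm Peakons in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Camassa-Holm and $\mu$-Camassa-Holm equations have natural versions in every dimension, in which the peakons become planar wave fronts. These fronts are orbitally stable in one dimension and have been expected to be stable in general. We prove that they are orbitally unstable in every dimension $d\geq2$. In the non-periodic case, a perturbation that is arbitrarily small in any given Sobolev norm can destroy the peakon completely, with no wave breaking.
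\end{abstract}

\maketitle

\section{Introduction}
The multi-dimensional Camassa-Holm equation
\begin{equation}\label{EP}
M_t+(U\cdot\nabla)M+(\nabla U)^TM+(\operatorname{div}U)M=0,\qquad M=\mathcal AU,
\end{equation}
also known as the Euler-Poincar\'e or EPDiff equation \cite{HMR,HM}, governs a vector field $U$ in $d$ space dimensions. If $\mathcal A=1-\Delta$, it is the geodesic equation of the right-invariant $H^1$ metric on the diffeomorphism group and a model for fronts of internal waves in the ocean \cite{HS2}. For $d=1$ it is then the Camassa-Holm (CH) equation \cite{CH}. On the torus $\T^d=\R^d/\mathbb Z^d$ one may also take $\mathcal A=\mu-\Delta$, where $\mu$ denotes the mean. This gives the multi-dimensional $\mu$-Camassa-Holm ($\mu$CH) equation of \cite{LMT}.

Let $x$ be the first coordinate and $e_1$ the first basis vector. For every $c\neq0$, equation \eqref{EP} has the \emph{planar peakon} solution $U=c\varphi(x-ct)e_1$. For the CH equation on $\R\times\T^{d-1}$ the profile is $\varphi(x)=e^{-|x|}$. For the CH and $\mu$CH equations on $\T^d$ it is the periodic extension of
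\begin{equation}\label{perpeakon}
\varphi(x)=\frac{\cosh(x-\frac12)}{\cosh\frac12}\quad\text{and}\quad
\varphi(x)=\frac{12(x-\frac12)^2+23}{26},\qquad x\in[0,1],
\end{equation}
respectively. A peakon is \emph{orbitally stable} if every solution that starts sufficiently close to it in $H^1$ stays close in $H^1$ to the set of its translates.

For $d=1$, orbital stability was proved by Constantin and Strauss \cite{CS} on the line, by Lenells \cite{Le} on the circle, and by Chen, Lenells and Liu \cite{CLL} for the $\mu$CH equation. Later work treats trains of peakons \cite{EM}, asymptotic stability \cite{Mo}, solutions continued past wave breaking \cite{GLW}, and the $b$-family \cite{CQ}. The slope of a perturbation may grow \cite{NP}, but its $H^1$ norm remains small.

In two and three dimensions, the simulations of Holm and Staley \cite{HS1,HS2} show peaked fronts emerging from smooth data and persisting. This led to the assertion that peakons of codimension one are stable in each dimension: as points on the line, as curves in the plane, and as surfaces in space. Holm \cite[Section 4]{Ho} lists its proof as an outstanding problem and refers to \cite{CS} for the case $d=1$. The closest analytical result supports the assertion. McLachlan and Marsland \cite{MM} proved that, for $\mathcal A=1-\Delta$, a straight front moving normally to itself in the plane is linearly stable in Eulerian coordinates. The transverse stability results of \cite{CJ,GLP} concern smooth waves of a different, KP-type, equation.

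We show that the assertion, understood as orbital stability, fails already for flat fronts. None of the theorems of \cite{CS,Le,CLL} survives in higher dimensions.

\begin{theorem}\label{thm1}
Let $d\geq2$. The planar peakons of the CH equation on $\R\times\T^{d-1}$, and those of the CH and $\mu$CH equations on $\T^d$, are orbitally unstable in $H^1$, even within the class of smooth solutions.
\end{theorem}

Our main result is much stronger. In the non-periodic case the perturbation can be small in any Sobolev norm, and nothing need be left of the peakon.

\begin{theorem}\label{thm2}
Let $d\geq2$, $c\ne0$, $k\geq1$ and $\epsilon>0$. There is a solution of the CH equation on $\R\times\T^{d-1}$, defined on an interval $[0,T]$, such that
$$\|U(\cdot,0)-c\varphi e_1\|_{H^k}<\epsilon\qquad\text{and}\qquad\|U(\cdot,T)\|_{L^\infty}<\epsilon.$$
Its gradient is bounded on $[0,T]$ by a constant that depends only on $c$.
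\end{theorem}

Section \ref{outline} describes the mechanism, and section \ref{proofs} contains the precise statements and their proofs. In section \ref{comments} we show that the rate of spatial decay of our perturbations is optimal, and that a small perturbation can also bring a peakon almost to rest for all time.

\section{Outline of Proof}\label{outline}
It suffices to consider fields $U=(u,v,0,\dots,0)$ that depend only on $(x,t)$. We regard them as $\R^2$-valued, and \eqref{EP} becomes
\begin{equation}\label{planar}
M_t+(uM)_x+(U_x\cdot M)e_1=0.
\end{equation}
For $\mathcal A=1-\Delta$ this is the modified two-component CH system of \cite{HOT}, whose peaked solutions are studied in \cite{HOT,GR}. By scaling and reflection we may take $c=1$.

The usual way to prove instability starts from a growing mode of the linearized equation. In view of \cite{MM}, we use a nonlinear mechanism instead. The force between two parallel fronts $a\varphi(x-q_1)$ and $a'\varphi(x-q_2)$ is proportional to $a\cdot a'$. If $a+a'=e_1$ and $a\cdot a'=0$, the amplitudes are therefore constant. If in addition the speeds differ, the two fronts separate from a single peakon at $t=-\infty$. This splitting has no counterpart for $d=1$, and it yields the periodic case of theorem \ref{thm1}.

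A peakon that is about to split carries a shear $v_x$ of order one in a thin layer at its crest. Such a layer is small in $H^1$ but large in $H^2$. To prove theorem \ref{thm2}, we make the peakon build the layer itself. There are three stages.

\begin{itemize}
\item \emph{Absorption.} We place ahead of the peakon a transverse current of size at most $\tau/(1+x)$. It is small in $H^k$, but its integral over a long interval need not be small. If the whole current is swept into a collapsing layer at the crest, the shear in that layer becomes of order one. Collapse is unstable forward in time, so the longitudinal momentum has to be tuned. We find it by solving a boundary value problem in time with the Leray-Schauder degree.
\item \emph{Reversal.} A small term in the terminal condition makes the layer expand again. This term controls, up to bounded factors, how thick each part of the layer is when it reappears.
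\item \emph{Disintegration.} We choose these thicknesses so that the layer opens one gap at a time. Each opening sheds a small front whose amplitude is orthogonal to that of the remainder. After finitely many steps the remainder is small too.
\end{itemize}

The use of a boundary value problem to pass near a saddle goes back to Shilnikov \cite{Sh}. Here the saddle has an unstable direction for each fluid particle, and the estimates for the first stage must not depend on the length of the current. The identity \eqref{energy} below is the one that underlies the stability proofs in \cite{CS,Le,CLL}. In our argument it keeps the height of the wave close to one during the absorption.

\section{Proof of Instability}\label{proofs}
On the line, \eqref{planar} has the conservation form
\begin{equation}\label{weak}
M_t+(uM)_x+\tfrac12\bigl(|U|^2-|U_x|^2\bigr)_xe_1=0,\qquad M=U-U_{xx}.
\end{equation}
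A \emph{Lipschitz solution} on $[0,T]$ is a function $U\in C([0,T];H^1(\R))$ such that $U_x$ is bounded, $M(t)$ is a bounded family of finite measures, \eqref{weak} holds in the sense of distributions, and the energy $E=\frac12\|U\|_{H^1}^2$ is constant. Theorems \ref{thm1} and \ref{thm2} follow from the next two statements.

\begin{theorem}\label{main}
Let $\varphi(x)=e^{-|x|}$, $\epsilon>0$ and $k\geq1$. There are a time $T_*$ and a Lipschitz solution $U=(u,v)$ on $[0,T_*]$, with $|U_x|\leq20$, such that $w=U(\cdot,0)-\varphi e_1$ is smooth,
\begin{equation}\label{small}
|\partial_x^jw(x)|\leq\frac{\epsilon}{1+|x|},\qquad x\in\R,\quad 0\leq j\leq k,
\end{equation}
and
\begin{equation}\label{gone}
\|U(\cdot,T_*)\|_{L^\infty}+\|u(\cdot,T_*)\|_{H^1}<\epsilon.
\end{equation}
Moreover, $U$ is a limit in $C([0,T_*];H^1(\R))$ of smooth solutions.
\end{theorem}

\begin{theorem}\label{periodic}
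Consider the periodic CH or $\mu$CH equation, with $\varphi$ as in \eqref{perpeakon}. For every $\epsilon>0$ there is a smooth periodic solution of \eqref{planar} on an interval $[0,T_*]$ such that
$$\|U(\cdot,0)-\varphi e_1\|_{H^1(\T)}<\epsilon,\qquad
\inf_{y\in\R}\|U(\cdot,T_*)-\varphi(\cdot-y)e_1\|_{H^1(\T)}>\tfrac16.$$
\end{theorem}

We prove theorem \ref{main} first. Until section \ref{persec}, $\varphi(x)=e^{-|x|}$.

\subsection{Lagrangian variables}
We label the crest by $0$ and the particles ahead of it by $\xi\in(0,L]$. Fix $s\in C^\infty[0,L]$ with $s(0)=0$. Given $q,b\in\R$ and $J,n_1\in C[0,L]$, set
$$r(\xi)=\int_0^\xi J\,d\zeta,\qquad X=q+r,\qquad n=(n_1,s'),$$
\begin{equation}\label{U}
U(x)=b\varphi(x-q)e_1+\int_0^L\varphi(x-X(\zeta))n(\zeta)\,d\zeta.
\end{equation}
The \emph{width} of a set of labels is the integral of $J$ over it, and $\ell=r(L)$ is the total width. The contributions to \eqref{U} from behind and from ahead of $X(\xi)$ are
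$$A(\xi)=be^{-r(\xi)}e_1+\int_0^\xi e^{r(\zeta)-r(\xi)}n\,d\zeta,\qquad
B(\xi)=\int_\xi^Le^{r(\xi)-r(\zeta)}n\,d\zeta.$$
We write
$$W=A+B,\qquad Z=(\alpha,\beta)=A-B,\qquad \Pi=A\cdot B=\tfrac14\bigl(|W|^2-|Z|^2\bigr).$$
If $J>0$, then $W=U\circ X$ and $Z=-U_x\circ X$. Differentiation gives
\begin{equation}\label{xi}
A_\xi=n-JA,\qquad B_\xi=JB-n,\qquad \Pi_\xi=-Z\cdot n.
\end{equation}
We study the system
\begin{equation}\label{ode}
q'=W_1(0),\qquad b'=-bB_1(0),\qquad J_t=-\alpha J,\qquad\partial_tn_1=Z\cdot n,
\end{equation}
which is a smooth ordinary differential equation in $\R^2\times C[0,L]^2$. It implies
\begin{equation}\label{Jn}
(Jn_1)_t=J\beta s'.
\end{equation}
The momentum ahead of $\xi$ and the total momentum are measured by
$$F(\xi)=\int_\xi^Ln\,d\zeta=\bigl(P(\xi),s(L)-s(\xi)\bigr),\qquad F_0=be_1+F(0)=(P_0,s(L)).$$
Finally, let
$$K_-f(\xi)=\int_0^\xi e^{r(\zeta)-r(\xi)}fJ\,d\zeta,\qquad K_+f(\xi)=\int_\xi^Le^{r(\xi)-r(\zeta)}fJ\,d\zeta.$$
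For $J>0$ these operators have norm at most $\min(1,\ell)$ on $C[0,L]$. Integration by parts gives
\begin{equation}\label{ABF}
A=(1-K_-)(F_0-F),\qquad B=(1-K_+)F.
\end{equation}

\begin{lemma}\label{basic}
A solution of \eqref{ode} with $J>0$ can be continued as long as $\alpha$ stays bounded. The field \eqref{U} is a Lipschitz solution, $F_0$ is constant, $P_t=\Pi$, and
\begin{equation}\label{energy}
\|U\|_{L^\infty}^2\leq E=|W(0)|^2+2\int_0^L|B|^2J\,d\xi.
\end{equation}
With $I_-=K_-(\alpha A+\Pi e_1)$ and $I_+=K_+(\alpha B-\Pi e_1)$, we have
\begin{gather}
\Pi_t=\alpha\Pi+B\cdot I_-+A\cdot I_+,\label{Pit}\\
\alpha_t=\tfrac12|Z|^2-Q,\qquad Q=\tfrac12|W|^2-(I_--I_+)\cdot e_1,\qquad |Q|\leq5E.\label{ric}
\end{gather}
\end{lemma}

\begin{proof}
We always have $|\beta|\leq\|s'\|_{L^1}$. A bound on $\alpha$ therefore controls $J$, $1/J$, $n_1$, $B$, $b$ and $q$, in this order, on bounded time intervals.

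Since $W_\xi=-JZ$, we have $X_t=u\circ X$. Also $\Pi(L)=0$ and $b'=-\Pi(0)$. Thus \eqref{xi} shows that $P_t=\Pi$ and that $P_0$ is constant. The measure $M$ is twice the image under $X$ of $be_1\delta_0+n\,d\xi$. For a test function $\psi$ it follows that
$$\frac d{dt}\langle M,\psi\rangle-\langle uM,\psi'\rangle
=-2e_1\Bigl(\Pi(0)\psi(q)+\int_0^L\Pi_\xi\psi(X)\,d\xi\Bigr)=2e_1\int_0^L\Pi\psi'(X)J\,d\xi.$$
This is \eqref{weak}, because $|U_x|=|U|$ outside $[q,X(L)]$. In the derivative of $E=\frac12\langle M,U\rangle$, the motion of the particles contributes $2bW_1(0)B_1(0)-2\int W_1Z\cdot n\,d\xi$. The change of their momenta contributes $2b'W_1(0)+2\int W_1\partial_tn_1\,d\xi$. The sum is zero.

For each $y$,
$$E=|U(y)|^2+\frac12\int_{-\infty}^y|U-U_x|^2dx+\frac12\int_y^\infty|U+U_x|^2dx,$$
which gives \eqref{energy}. Next we differentiate \eqref{xi} in time and use $n_t=-\Pi_\xi e_1$:
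$$(\partial_\xi+J)(A_t+\Pi e_1)=J(\alpha A+\Pi e_1),\qquad
(\partial_\xi-J)(B_t-\Pi e_1)=-J(\alpha B-\Pi e_1).$$
Here $A_t+\Pi e_1$ vanishes at $0$ and $B_t-\Pi e_1$ vanishes at $L$. Hence $A_t=I_--\Pi e_1$ and $B_t=I_++\Pi e_1$. This yields \eqref{Pit} and \eqref{ric}. The bound on $Q$ follows from $|I_\pm|\leq2\int(|A|^2+|B|^2)J\,d\xi\leq2E$.
\end{proof}

\subsection{Absorption}
Fix $\theta\in(0,1)$ and put
$$\kappa=\tfrac13\sqrt{1-\theta^2},\qquad J_0=e^{-8/\kappa},\qquad\omega(\xi)=\frac1{1+\xi}.$$
We call a pair $s,\gamma\in C^\infty[0,L]$ \emph{$\tau$-admissible} if $s'$ and $\gamma'$ vanish near the endpoints, $s(0)=\gamma(L)=0$, and
$$|s'|+|\gamma'|\leq\tau\omega,\qquad|\gamma|\leq\tau,\qquad|2s(\xi)-s(\zeta)|\leq\theta\quad\text{for }\xi\leq\zeta.$$
For $T\geq2L/\kappa$ we seek a solution of \eqref{ode} on $D=[0,L]\times[0,T]$ such that
\begin{equation}\label{bc}
(q,b,J)=(0,1,1)\ \text{ at }t=0,\qquad \max(\alpha,\kappa)\,n_1=-\beta s'-\gamma'\ \text{ at }t=T,
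\end{equation}
and
\begin{equation}\label{boot}
|Z|<2,\qquad|n_1|<\sqrt\tau\,\omega,\qquad\alpha>\kappa\ \text{ where }r\leq1,\qquad J>J_0\ \text{ where }r\geq1.
\end{equation}
In the next lemma all constants depend only on $\theta$. In particular, they do not depend on $L$ or $T$.

\begin{lemma}\label{apriori}
There is a $\tau_0>0$ with the following property. Let $(s,\gamma)$ be $\tau$-admissible with $0<\tau\leq\tau_0$. Suppose that a solution of \eqref{ode} and \eqref{bc} satisfies
$$|Z|\leq2,\qquad|n_1|\leq\sqrt\tau\,\omega,\qquad\alpha\geq\kappa\ \text{ where }r<1,\qquad J\geq J_0\ \text{ where }r>1.$$
Then it satisfies \eqref{boot}. Moreover,
$$|n_1|\leq C(|s'|+|\gamma'|),\qquad E=1+O(\tau),\qquad\Pi(\cdot,T)=\gamma,$$
and $\ell(t)\leq e^{2L-\kappa t}$ for $t\geq2L/\kappa$.
\end{lemma}

\begin{proof}
We call $\{r\leq1\}$ the layer, and denote its largest label at time $t$ by $\xi_*=\xi_*(t)$. By continuity $\alpha\geq\kappa$ in the whole layer.

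\emph{Step 1: every particle enters the layer.} In the layer, $r_t=-\int_0^\xi\alpha J\,d\zeta\leq-\kappa r$, so no particle leaves it. Suppose that $\xi_*<L$. Since $\int_0^\infty e^{-J_0|\xi-\zeta|}\omega(\zeta)\,d\zeta\leq C\omega(\xi)$, we have
\begin{equation}\label{outer}
B=O(\sqrt\tau\,\omega),\qquad A=e^{1-r}A(\xi_*)+O(\sqrt\tau\,\omega)\qquad\text{for }\xi\geq\xi_*.
\end{equation}
As $A=Z+B$, it follows for small $\tau$ that $|A(\xi_*)|\leq3$ and $A_1(\xi_*)>0$. Thus, for $\xi\geq\xi_*$,
$$r_t(\xi)=r_t(\xi_*)+W_1(\xi)-W_1(\xi_*)\leq-\kappa+C\sqrt\tau\leq-\kappa/2.$$
The particle $\xi$ therefore enters the layer at a time $t_\xi\leq2\xi/\kappa$, where $t_\xi=0$ for $\xi\leq1$. This proves the bound on $\ell$. It also gives $\int_0^{t_\xi}e^{1-r}dt\leq2/\kappa$ and $t_\xi\omega(\xi)\leq2/\kappa$, so that
\begin{equation}\label{before}
\int_0^{t_\xi}(|A|+|B|)\,dt\leq7/\kappa,\qquad e^{-7/\kappa}\leq J\leq e^{7/\kappa}\quad\text{for }t\leq t_\xi.
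\end{equation}
In particular $J>J_0$ where $r\geq1$. Since $\alpha\geq\kappa$ after $t_\xi$, we also get
\begin{equation}\label{ratio}
\frac{J(\xi,t')}{J(\xi,t)}\leq C\exp\bigl(-\kappa(t'-\max(t,t_\xi))_+\bigr),\qquad t\leq t'.
\end{equation}

\emph{Step 2: the momentum.} At time $T$ all particles are in the layer, so \eqref{bc} says that $\Pi_\xi=\gamma'$. Hence $\Pi(\cdot,T)=\gamma$. By \eqref{Jn},
\begin{equation}\label{n1}
n_1(t)=-\frac{J(T)}{J(t)}\,\frac{\beta(T)s'+\gamma'}{\alpha(T)}-s'\int_t^T\frac{J(t')}{J(t)}\beta(t')\,dt'.
\end{equation}
Now \eqref{before} and \eqref{ratio} give $|n_1|\leq C(|s'|+|\gamma'|)\leq C\tau\omega<\sqrt\tau\,\omega$. Consequently \eqref{outer} holds with $\tau$ in place of $\sqrt\tau$. Also $\|n(\cdot,0)\|_{L^2}\leq C\tau$, and so $E=1+O(\tau)$. In particular $|W|,|A|,|B|\leq2$ and $|r_t|\leq4$.

\emph{Step 3: the layer.} Fix $t$ and let $\xi\leq\xi_*$. At time $t_\xi$ the interval $[\xi,\xi_*]$ had width at least $J_0(\xi_*-\xi)$, by \eqref{before}. Since $r(\xi_*,t)\leq1$, we get $4(t-t_\xi)\geq J_0(\xi_*-\xi)-1$. Therefore, for some $c>0$,
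$$r+J\leq Ce^{-c(\xi_*-\xi)},\qquad|B|\leq C\tau(1+\xi_*-\xi).$$
It follows that, in the layer,
\begin{equation}\label{layer}
r|B|+\int_0^{\xi_*}\bigl(|B|J+r|n|\bigr)d\xi\leq C\tau,\qquad\int_0^L|B|^2J\,d\xi\leq C\tau^2.
\end{equation}
We have $|I_-|\leq Cr$ and $|I_+|\leq CK_+|B|\leq C\tau$. Thus \eqref{Pit} reads $\Pi_t=\alpha\Pi+O(\tau)$ in the layer. Integrating backward from $T$ and using $\alpha\geq\kappa$, we find that $\Pi=O(\tau)$ there.

By \eqref{energy} and \eqref{layer}, $|W(0)|=1+O(\tau)$. Since $(e^rW)_\xi=2e^rJB$, we have $W=e^{-r}W(0)+O(\tau)$ in the layer. Using \eqref{layer} once more,
$$W_2(0)=\int_0^Le^{-r}s'\,d\xi=s(\xi_*)+O(\tau),\qquad A_2(\xi)=e^{-r}s(\xi)+O(\tau).$$
Since $|Z|^2=|W|^2-4\Pi$ and $\beta=2A_2-W_2$, we conclude that
$$|Z|^2=e^{-2r}+O(\tau),\qquad\beta=e^{-r}\bigl(2s(\xi)-s(\xi_*)\bigr)+O(\tau).$$
Hence $\alpha^2\geq e^{-2}(1-\theta^2)-C\tau>\kappa^2$ and $|Z|\leq1+C\tau$ in the layer. Outside the layer, \eqref{outer} gives $|Z|\leq|Z(\xi_*)|+C\tau<2$.
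\end{proof}

\begin{lemma}\label{exist}
If $(s,\gamma)$ is $\tau$-admissible, $0<\tau\leq\tau_0$ and $T\geq2L/\kappa$, then \eqref{ode} has a solution that satisfies \eqref{bc} and \eqref{boot}.
\end{lemma}

\begin{proof}
Let $Z=(\alpha,\beta)\in C(D;\R^2)$ and $\lambda\in[0,1]$, and replace $(s,\gamma)$ by the $\tau$-admissible pair $(\lambda s,\lambda\gamma)$. Define $J$ and $n_1$ by the last two equations of \eqref{ode} and the conditions \eqref{bc}. These are linear equations, because $Z$ is given. They determine $B$, then $b$ by $b'=-bB_1(0)$ and $b(0)=1$, and then $A$. Put $\Phi_\lambda(Z)=A-B$. The fixed points of $\Phi_\lambda$ correspond to the solutions of \eqref{ode} and \eqref{bc}.

The map $\Phi$ is continuous. If $Z$ ranges over a bounded set, then $J$, $n$, $b$ and their time derivatives are bounded. Hence $A$ and $B$ are uniformly Lipschitz on $D$, and $\Phi$ is compact on bounded sets.

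Let $\Omega$ be the set of pairs $(Z,\lambda)$ for which $Z$ and the associated $J,r,n_1$ satisfy \eqref{boot}. It is bounded and relatively open in $C(D;\R^2)\times[0,1]$. By lemma \ref{apriori}, there is no fixed point on its boundary. By homotopy invariance \cite{De}, the Leray-Schauder degree of $I-\Phi_\lambda$ on the slice $\Omega_\lambda$ does not depend on $\lambda$.

For $\lambda=0$ we have $n=0$ and $\Phi_0(Z)=e^{-r}e_1$. This map has bounded range, so the degree on a large ball is one. At a fixed point $r_t=e^{-r}-1$, so there is exactly one fixed point, the unperturbed peakon. It has $\alpha=e^{-r}$ and $J=(1-e^{-r})/(1-e^{-\xi})$, and therefore lies in $\Omega_0$. By excision the degree on $\Omega_0$ is one. Hence $\Phi_1$ has a fixed point in $\Omega_1$.
\end{proof}

\begin{lemma}\label{smooth}
The solution of lemma \ref{exist} is smooth in $\xi$. If $|\partial^js|+|\partial^j\gamma|\leq R\tau\omega$ for $1\leq j\leq k+1$, then
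$$|\partial_\xi^jn(\xi,0)|\leq C\tau\omega(\xi),\qquad|\partial_x^j(U(x,0)-\varphi(x)e_1)|\leq\frac{C\tau}{1+|x|},\qquad0\leq j\leq k,$$
where $C$ depends only on $\theta$, $k$ and $R$.
\end{lemma}

\begin{proof}
By \eqref{xi}, $Z$ has one more $\xi$-derivative than $(J,n)$. By \eqref{n1} and $\log J=-\int_0^t\alpha\,dt'$, the pair $(J,n)$ has as many as $Z$. This proves smoothness.

Fix $\xi$. Put $\rho(t)=1+(t-t_\xi)_+$ and $y=|A|+|B|+\omega$. Then $y\leq C$, $J\leq C$ and $\int_0^{t_\xi}y\,dt\leq C$. We claim that, for $j\leq k$,
$$|\partial_\xi^jA|+|\partial_\xi^jB|\leq Cy\rho^C,\qquad|\partial_\xi^j\log J|\leq C\rho^C,\qquad|\partial_\xi^jn|\leq C\tau\omega\rho^C.$$
This is known for $j=0$. If it holds up to order $j-1$, then \eqref{xi} gives the first bound at order $j$, and integration in time gives the second. Now differentiate \eqref{n1} $j$ times. Every term contains a derivative of $s$ or $\gamma$, and $\alpha(T)\geq\kappa$. Thus
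$$|\partial_\xi^jn_1(t)|\leq C\tau\omega\Bigl(\frac{J(T)}{J(t)}\rho(T)^C+\int_t^T\frac{J(t')}{J(t)}y(t')\rho(t')^C\,dt'\Bigr),$$
and \eqref{ratio} gives the third bound. At $t=0$ we have $\rho=1$. Finally, $n(\cdot,0)$ has compact support in $(0,L)$ and $U(\cdot,0)-\varphi e_1=\varphi*n(\cdot,0)$. This gives the last estimate.
\end{proof}

\subsection{Reversal}\label{choice}
We now choose the data. The parameters are fixed in the order $\eta$, $N$, $\tau$, $(s,L)$, $h$, $T$.

Let $\theta=1/2$ and $0<\eta<1/20$. Put $s_0=0$ and $s_j=(-1)^j\eta$ for $j\geq1$. Given $P_0^*$, define $P_j^*$ to be the larger root of
\begin{equation}\label{rec}
(P_{j-1}^*-P_j^*)P_j^*=s_j(s_j-s_{j-1}),
\end{equation}
and let $p_j^*=P_{j-1}^*-P_j^*$, which is the smaller root. The right-hand side of \eqref{rec} is $\eta^2$ for $j=1$ and $2\eta^2$ for $j\geq2$. If $6\eta\leq P_{j-1}^*\leq1$, then $5\eta<P_j^*\leq P_{j-1}^*-\eta^2$. For $P_0^*=1$ there is thus a first index $N$ with $P_N^*<6\eta$, and
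\begin{equation}\label{order}
0<p_1^*<\dots<p_N^*<\eta,\qquad5\eta<P_N^*<6\eta.
\end{equation}
We fix this $N$ and redefine $s_{N+1}=0$. The inequalities \eqref{order} hold, with a uniform margin, for $P_0^*$ in a closed neighborhood $\mathcal P\subset[0.95,1.05]$ of $1$.

Choose disjoint intervals $S_j=[\xi_j^-,\xi_j^+]\subset(0,L)$, $1\leq j\leq N+1$, in increasing order. We call them \emph{blocks}, and we call $\Gamma_j=[\xi_j^+,\xi_{j+1}^-]$, $1\leq j\leq N$, the \emph{gaps}. Put $L_0=\xi_{N+1}^+$. Let $s$ pass monotonically from $s_{j-1}$ to $s_j$ on $S_j$ and be locally constant off the blocks. For any $\tau>0$ we can arrange that
$$|\partial^js|\leq\tau\omega/2,\qquad1\leq j\leq k+1.$$
Indeed, it suffices to compose a fixed function of this shape with a small multiple of $\log(1+\xi)$. This is where we use that $\omega$ is not integrable.

For $j\leq N$ let $\chi_j\geq0$ be smooth, nonzero and supported in the interior of $\Gamma_j$. Let $\chi_{N+1}$ be smooth and nonincreasing, equal to $1$ on $[0,L_0]$ and to $0$ near $L$. Set
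$$\gamma=\sum_{j=1}^{N+1}\gamma_j\chi_j,\qquad\gamma_j=\exp(-h^{2j}),\qquad\gamma_*=\gamma_{N+1}.$$
For small $\tau$ and large $h$, lemmas \ref{exist} and \ref{smooth} apply with $R=1$. We consider the resulting solution. By \eqref{xi}, as long as $|Z|\leq3$,
\begin{equation}\label{thin}
W=(P_0,0)+O(\ell),\qquad Z=(P_0-2P,\,2s)+O(\ell),\qquad I_\pm=O(\ell).
\end{equation}
Apply this at $t=T$, where $W_1(L)=\alpha(L)>\kappa$, and use \eqref{energy}. For large $T$ we obtain $|P_0-1|\leq C\tau$ with an absolute constant $C$. We take $\tau$ so small that $E\leq1.2$ and $P_0\in\mathcal P$, and we use $P_0^*=P_0$ in \eqref{rec}.

From now on constants may depend on $\eta$, $s$, $L$ and the $\chi_j$, but not on $h$ or $T$. We write $f\asymp g$ if $f/g$ lies between two such positive constants. All statements hold for $h$ large and $T\geq T(h)$, and $T(h)$ may be increased as we go along. Let
$$\Lambda(\xi)=\bigl(P_0^2-4s(\xi)^2\bigr)^{1/2}\in[0.9,1.1].$$
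Two facts hold for as long as the solution exists. First, $|\beta|\leq4\eta$ by \eqref{ABF}. Second, by \eqref{Jn} and \eqref{bc},
\begin{equation}\label{sign}
n=0\ \text{ on }[0,\xi_1^-],\qquad n_1\geq0\ \text{ on }[L_0,L].
\end{equation}

\begin{lemma}\label{reversal}
The solution extends to $[0,2T]$ with $|Z|\leq3$. For $T\leq t\leq2T$,
\begin{equation}\label{Jrev}
J\asymp\gamma^2e^{\Lambda(t-2T)}+e^{-\Lambda t}\ \text{ on }[0,L_0],\qquad J\leq CJ(L_0,t)\ \text{ on }[L_0,L].
\end{equation}
Moreover, $|\alpha+\Lambda|\leq0.1$ on $[0,L_0]\times[3T/2,2T]$.
\end{lemma}

\begin{proof}
As long as $|Z|\leq3$, lemma \ref{basic} and \eqref{thin} give
\begin{equation}\label{model}
4\Pi=\Lambda^2-\alpha^2+O(\ell),\quad\Pi_t=\alpha\Pi+O(\ell),\quad\alpha_t=\tfrac12(\alpha^2-\Lambda^2)+O(\ell).
\end{equation}
On $[2L/\kappa,T]$ we have $\alpha\geq\kappa$ and $\ell\leq Ce^{-\kappa t}$. Backward integration of the second equation shows that $|\alpha-\Lambda|\leq C(e^{-\kappa t}+e^{-\kappa(T-t)})$ there. Hence $J(\cdot,T)\asymp e^{-\Lambda T}$ on $[0,L]$.

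Suppose now that on an interval $[T,t_1]\subset[T,2T]$ we have
\begin{equation}\label{boot2}
|Z|\leq3,\qquad\ell(t)\leq\gamma_1e^{(t-2T)/2}.
\end{equation}
Both inequalities are strict at $t=T$. Let $\xi\leq L_0$. By \eqref{model}, the function $z=\sqrt J$ satisfies $z_{tt}=(\Lambda^2/4+O(\ell))z$. The solution of the unperturbed equation with the same data at $T$ is
$$z_0(t)=z(T)\bigl(\delta e^{\Lambda(t-T)/2}+(1-\delta)e^{-\Lambda(t-T)/2}\bigr),\qquad\delta=\frac{\Lambda-\alpha(T)}{2\Lambda}.$$
Since $\Pi(T)=\gamma\geq\gamma_*$, the first equation of \eqref{model} gives $\delta\asymp\gamma$ for large $T$. By Duhamel's formula,
$$|z-z_0|+|z_t-z_0'|\leq C\int_T^te^{\Lambda(t-t')/2}\ell(t')z(t')\,dt'.$$
Furthermore,
$$\int_T^te^{\Lambda(t-t')/2}\ell(t')\frac{z_0(t')}{z_0(t)}\,dt'\leq\int_T^t\ell(t')\bigl(1+\delta^{-1}e^{-\Lambda(t'-T)}\bigr)dt'\leq2\gamma_1+C\gamma_*^{-1}e^{-T/2}\leq3\gamma_1.$$
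It follows that $z=z_0(1+O(\gamma_1))$ and $\alpha=-2z_0'/z_0+O(\gamma_1)$. The quotient $-2z_0'/z_0$ lies in $[-\Lambda,\Lambda]$, and for $t\geq3T/2$ it tends uniformly to $-\Lambda$ as $T\to\infty$. This proves the assertions on $[0,L_0]$ up to time $t_1$.

On $[L_0,L]$ we have $\alpha_\xi=2n_1-JW_1\geq-2J$ by \eqref{sign}. Since $\alpha(L)=W_1(L)$,
$$\alpha(L_0)-2\ell\leq\alpha\leq W_1(L)+2\ell.$$
As $\Lambda$ is constant on $[L_0,L]$ and $\int_T^{t_1}\ell\,dt\leq1$, the second part of \eqref{Jrev} follows. Altogether $|\alpha|\leq2$ and $\ell\leq C\gamma_1^2e^{0.9(t-2T)}+Ce^{-0.9t}$. Thus the inequalities \eqref{boot2} remain strict, and we may take $t_1=2T$.
\end{proof}

The next lemma will prevent wave breaking inside the blocks. For $\xi\in S_j$ write $s(\xi)=(1-\vartheta)s_{j-1}+\vartheta s_j$ with $\vartheta\in[0,1]$, and put
$$\bar Z=(\bar\alpha,\bar\beta)=(1-\vartheta)Z(\xi_j^-)+\vartheta Z(\xi_j^+).$$

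\begin{lemma}\label{convex}
Let $\ell_j$ be the width of $S_j$. As long as $|Z|\leq20$, we have on $S_j$
\begin{equation}\label{cvx}
(\alpha-\bar\alpha)_t\leq\tfrac12(\alpha+\bar\alpha)(\alpha-\bar\alpha)+C\ell_j.
\end{equation}
At time $2T$ we have $\alpha-\bar\alpha\leq\gamma_*$.
\end{lemma}

\begin{proof}
Since $\beta_\xi=2s'-JW_2$ and $Q_\xi=O(J)$, we have $\beta=\bar\beta+O(\ell_j)$, and $Q$ varies by $O(\ell_j)$ on $S_j$. By \eqref{ric} and the convexity of $|Z|^2$,
$$\bar\alpha_t\geq\tfrac12(\bar\alpha^2+\beta^2)-Q-C\ell_j.$$
Subtracting this from \eqref{ric} gives \eqref{cvx}. On $[3T/2,2T]$, lemma \ref{reversal} shows that $\alpha+\bar\alpha\leq-1$ and $\ell_j\leq C\gamma_*^2$. Hence $\alpha-\bar\alpha\leq Ce^{-T/4}+C\gamma_*^2\leq\gamma_*$ at time $2T$.
\end{proof}

\subsection{Disintegration}
We move the origin of time to $2T$ and put $\sigma_{-1}=0$ and $\sigma_j=h^{2j+1}$ for $0\leq j\leq N$. The gap $\Gamma_j$ will open during $[\sigma_{j-1},\sigma_j]$. The symbol $o(1)$ refers to $h\to\infty$, uniformly in $T\geq T(h)$. For $1\leq j\leq N$ let $F_j=F(\xi_j^+)=(P_j,-s_j)$, and let $F_{N+1}=0$. The amplitudes and positions of the blocks, and the distances between them, are
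$$a_j=F_{j-1}-F_j=(p_j,s_j-s_{j-1}),\qquad x_j=X(\xi_j^+),\qquad g_j=x_{j+1}-x_j.$$

\begin{lemma}\label{cascade}
The solution extends to time $\sigma_N$ with $|Z|\leq20$. At that time $P_j=P_j^*+o(1)$ and $1/g_j=o(1)$ for $1\leq j\leq N$, and
\begin{equation}\label{train}
U=\sum_{j=1}^{N+1}a_j\varphi(\cdot-x_j)+o(1)\qquad\text{in }H^1(\R).
\end{equation}
\end{lemma}

\begin{proof}
Assume that $|Z|\leq20$ on $[0,t_1]$, where $t_1\leq\sigma_N$. All statements below are for $t\leq t_1$. We will show that $|Z|\leq11$, so that one may take $t_1=\sigma_N$.

\emph{Step 1: reduction to $N+1$ fronts.} We have $e^{-20t}\leq J(t)/J(0)\leq e^{20t}$. By \eqref{Jrev}, the labels outside the gaps have total width at most $C\gamma_*^2e^{20\sigma_N}\leq\gamma_*$. In the same way,
\begin{equation}\label{widths}
\int_{\xi_{j+1}^-}^LJ\,d\xi\leq\gamma_{j+1}\ \text{ for }t\leq\sigma_j,\ j\geq0,\qquad g_j(\sigma_{j-1})\geq\gamma_j^3\ \text{ for }j\geq1.
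\end{equation}
On the gaps $Jn_1$ is constant in time. At the terminal time of \eqref{bc} it was $O(e^{-T/2})$, while $J$ now has a lower bound independent of $T$. Hence $|n|\leq\gamma_*$ on the gaps. During the time $T/2$ preceding the new origin we had $B_1(0)=\frac12(W_1(0)-\alpha(0))\geq\frac12$, and $b=A_1(0)$ was bounded. Hence $0<b\leq Ce^{-T/4+C\sigma_N}\leq\gamma_*$.

Thus $F=F_j+O(\gamma_*)$ on $\Gamma_j$ and $F=F_0+O(\gamma_*)$ on $[0,\xi_1^-]$. Off the gaps, $(B-F)_\xi=JB$ has integral $O(\gamma_*)$, so $|F|\leq C$ everywhere. Now \eqref{ABF} gives, on $\Gamma_j$,
\begin{equation}\label{ABgap}
A=\sum_{i\leq j}a_ie^{x_i-X}+O(\gamma_*),\qquad B=\sum_{i>j}a_ie^{X-x_i}+O(\gamma_*).
\end{equation}
The gaps have width $O(\sigma_N)$, the other labels have width at most $\gamma_*$, and $U$ is an exponential on each side of $[q,X(L)]$. Therefore \eqref{ABgap} implies \eqref{train}. Since $P_t=\Pi$ and $X_t=W_1$, it also implies
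\begin{align}
P_j'&=\sum_{i\leq j<l}a_i\cdot a_l\,e^{x_i-x_l}+O(\gamma_*),\label{Pj}\\
g_j'&=(1-e^{-g_j})\Bigl(\sum_{i>j}p_ie^{x_{j+1}-x_i}-\sum_{i\leq j}p_ie^{x_i-x_j}\Bigr)+O(\gamma_*).\label{gj}
\end{align}

\emph{Step 2: the gaps open one by one.} Fix $c\in(0,\eta)$ such that $2c<p_{i+1}^*-p_i^*$ for $1\leq i<N$ and all $P_0^*\in\mathcal P$. We prove the following by induction on $j=0,\dots,N$.
\begin{itemize}
\item[(a)] On $[\sigma_{j-1},\sigma_j]$ we have $P_i=P_i^*+o(1)$ for $i\leq j$.
\item[(b)] On $[\sigma_{j-1},\sigma_j]$ we have $2\eta\leq P(\xi)\leq2$ for $\xi_{j+1}^-\leq\xi\leq L_0$.
\item[(c)] At time $\sigma_j$ we have $g_i\geq c\sigma_j$ for $1\leq i\leq j$. If $j<N$, then also $P_{j+1}=P_{j+1}^*+o(1)$.
\end{itemize}

For $j=0$, (a) and the first part of (c) are trivial. Let $j\geq1$, and suppose for the moment that $g_i\geq ct$ for $i<j$. This is true at $t=\sigma_{j-1}$. By \eqref{Pj} and \eqref{widths},
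\begin{align*}
P_i'&=O(e^{-ct}+\gamma_*)\qquad(i<j),\\
P_j'&=e^{-g_j}\bigl[(P_{j-1}-P_j)P_j-s_j(s_j-s_{j-1})\bigr]+O(e^{-ct}+\gamma_{j+1}).
\end{align*}
The error terms have integral $o(1)$ over $[\sigma_{j-1},\sigma_j]$. Hence $P_i=P_i^*+o(1)$ for $i<j$. For any fixed small $\delta>0$ and large $h$, the bracket has the sign of $P_j^*-P_j$ when $\delta\leq|P_j-P_j^*|\leq2\delta$, because $P_j^*$ is the larger root of \eqref{rec}. So $|P_j-P_j^*|$ cannot grow from $\delta$ to $2\delta$, and $P_j=P_j^*+o(1)$. Now \eqref{gj} gives
$$g_i'\geq p_{i+1}^*-p_i^*-o(1)>c\qquad(i<j).$$
For $i=j-1$ we have dropped here the positive term $e^{-g_j}P_j$. The inequalities $g_i\geq ct$ therefore persist, and (a) is proved.

Next, \eqref{gj} gives $g_j'=(1-e^{-g_j})(P_j^*-p_j^*+o(1))+O(\gamma_*)$. We have $P_j^*-p_j^*>4\eta$ and $\gamma_*=o(\gamma_j^3)$. By \eqref{widths}, it follows that $g_j'\geq3\eta(1-e^{-g_j})$. So $g_j$ reaches $1$ by a time $O(h^{2j})=o(\sigma_j)$, and $g_j\geq\eta t$ on $[\sigma_j/2,\sigma_j]$. This proves the first part of (c).

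Now let $j\geq0$ and $\xi_{j+1}^-\leq\xi\leq L_0$. By \eqref{widths} and \eqref{ABgap},
$$B=F+o(1),\qquad A=F_j-F+e^{-g_j}a_j+o(1),$$
where terms containing $e^{-g_0}$ are to be omitted. Therefore
\begin{equation}\label{ahead}
P_t=(P_j+e^{-g_j}p_j-P)P-s(s-\tilde s)+o(1),\qquad\tilde s=s_j-e^{-g_j}(s_j-s_{j-1}).
\end{equation}
Here $|s|,|\tilde s|\leq\eta$ and $5\eta\leq P_j+e^{-g_j}p_j\leq1.1$. The right-hand side is thus positive at $P=2\eta$ and negative at $P=2$. The bounds in (b) hold at $t=\sigma_{j-1}$. For $j\geq1$ this is the induction hypothesis, and for $j=0$ it follows from \eqref{thin} and lemma \ref{reversal}. Hence (b) holds.

Finally let $j<N$ and $\xi=\xi_{j+1}^+$. On $[\sigma_j/2,\sigma_j]$, equation \eqref{ahead} becomes
$$P_{j+1}'=(P_{j+1}^*-P_{j+1})(P_{j+1}-p_{j+1}^*)+o(1).$$
The second factor is at least $\eta$, by (b) and \eqref{order}. Since $\sigma_j\to\infty$, the second part of (c) follows.

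\emph{Step 3: no wave breaking.} By (a), (b), \eqref{sign} and step 1, we have $0\leq P\leq2$ at every label that is not interior to one of $S_1,\dots,S_N$. These blocks have width at most $\gamma_*$, so \eqref{ABF} gives $|Z|\leq9$ at all such labels. Inside the blocks, lemma \ref{convex} and Gronwall's inequality give
$$\alpha\leq\bar\alpha+C\gamma_*e^{20\sigma_N}\leq10.$$
On the other hand, \eqref{ric} gives $\alpha_t\geq\frac12\alpha^2-6$, and $\alpha\geq-3$ at $t=0$. Hence $\alpha\geq-4$. Since $|\beta|\leq4\eta$, we conclude that $|Z|\leq11$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Choose $\eta<1/20$ with $7\eta+\sqrt{14\eta}<\epsilon$, and make the choices of section \ref{choice}. The constant in lemma \ref{smooth} does not depend on $L$, $h$ or $T$, so \eqref{small} holds if $\tau$ is small. In the original time variable let $T_*=2T+\sigma_N$. The bound $|U_x|\leq20$ has been proved along the way.

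At time $T_*$ the fronts in \eqref{train} are far apart. By \eqref{order} they satisfy $0<p_j<6\eta$, $\sum p_j=P_0$ and $|a_j|\leq\sqrt{37}\,\eta$. For large $h$ we obtain
$$\|U\|_{L^\infty}\leq7\eta,\qquad\|u\|_{H^1}^2=2\sum p_j^2+o(1)\leq14\eta.$$
This is \eqref{gone}.

It remains to approximate $U$ by smooth solutions. We adjoin the labels $[-1,0]$ and consider \eqref{ode} on $[-1,L]$ with $b=0$, allowing a jump of $J$ at $\xi=0$. On $[0,L]$ we keep the initial values of $J$ and $n$. On $[-1,0]$ we take $s=0$, $J=\delta$ and $n_1=\chi$, where $0\leq\chi\in C_c^\infty(-1,0)$ has integral one.

If $\delta=0$, then $J$ remains zero on $[-1,0]$. There $\partial_tn_1=\alpha n_1$ and $\alpha=2\int_{-1}^\xi n_1\,d\zeta-W_1(0)$. It follows that $\int_{-1}^0n_1\,d\xi$ obeys the equation for $b$, so we recover our solution on $[0,L]$. Since $n_1\geq0$ on $[-1,0]$, $\alpha$ is bounded there as well. The extended solution thus exists on $[0,T_*]$. By continuous dependence, the same is true for small $\delta>0$, and the corresponding fields converge to $U$ in $C([0,T_*];H^1)$. For $\delta>0$ we have $J>0$, and $n$ vanishes near $-1$, $0$ and $L$. Smoothness in $\xi$ propagates as in lemma \ref{smooth}. Hence $M=2(n/J)\circ X^{-1}$ is smooth and compactly supported.
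\end{proof}

\begin{remark}
We have $\langle U,a\varphi(\cdot-y)\rangle_{H^1}=2a\cdot U(y)$ for all $a\in\R^2$ and $y\in\R$. The final state is therefore almost orthogonal to every peaked front $a\varphi(\cdot-y)$. Allowing the speed or the direction of the amplitude to vary does not restore stability.
\end{remark}

\subsection{The periodic peakons}\label{persec}
\begin{proof}[Proof of theorem \ref{periodic}]
In both cases $\varphi$ is even, $\varphi(0)=1$, and $\mathcal A\varphi=\nu\delta_0$ with $\nu=-2\varphi'(0+)>0$. Let $\psi$ be the entire function that agrees with $\varphi$ on $[0,1]$. Let $I=I_1\cup I_2=[0,1]\cup[2,3]$ and $\sigma=\operatorname{sgn}(\xi-\zeta)$. With $n_2$ independent of time, consider the system
\begin{gather*}
X_t(\xi)=\int_I\psi\bigl(\sigma(X(\xi)-X(\zeta))\bigr)n_1(\zeta)\,d\zeta,\qquad\partial_tn_1=-Y\cdot n,\\
Y(\xi)=\int_I\sigma\psi'\bigl(\sigma(X(\xi)-X(\zeta))\bigr)n(\zeta)\,d\zeta.
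\end{gather*}
It is a smooth differential equation for $(X,n_1)$ in $C^m(I)^2$, for every $m\geq0$. We have $X_{\xi t}=Y_1X_\xi$ and $Y_\xi=-\nu n+X_\xi\int_I\psi''n\,d\zeta$. The equations for the higher derivatives are thus linear in the highest one, and smoothness persists as long as the solution exists in $C(I)^2$.

Suppose that $X$ is increasing with $X_\xi>0$ and $X(3)-X(0)<1$, and that $n$ vanishes near $\partial I$. Then $U=\int_I\varphi(x-X)n\,d\zeta$ is smooth, $Y=U_x\circ X$, and $M$ is the image of $\nu n\,d\xi$ under $X$. Hence $U$ solves \eqref{planar}.

Take
$$a=(\tfrac15,\tfrac25),\qquad a'=(\tfrac45,-\tfrac25),\qquad\text{so that}\quad a+a'=e_1,\quad a\cdot a'=0.$$
Let $n=a\chi_1+a'\chi_2$ initially, where $\chi_i\geq0$ is a smooth bump of integral one inside $I_i$. Let $X=q_i+\delta\xi$ on $I_i$ initially, with $q_1=0$ and $q_2>0$ small.

Consider first $\delta=0$. Then $X$ stays equal to a constant $q_i(t)$ on $I_i$. In the derivative of $\int_{I_i}n_1\,d\xi$, the interaction of $I_i$ with itself cancels by antisymmetry. What remains is a multiple of $\int_{I_1}n\cdot\int_{I_2}n$. The two integrals therefore keep the values $a$ and $a'$. With $g=q_2-q_1$ we obtain
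\begin{equation}\label{split}
U=a\varphi(x-q_1)+a'\varphi(x-q_2),\qquad g'=\tfrac35(1-\varphi(g)).
\end{equation}
To see that $n_1$ does not blow up, write $\int_0^\xi n\,d\zeta=\vartheta a+ye_1$ on $I_1$, where $\vartheta=\int_0^\xi\chi_1\,d\zeta$. Then $Y=-a'\psi'(g)-\nu((\vartheta-\frac12)a+ye_1)$, and so
$$y_t=\tfrac45\psi'(g)y+\tfrac\nu2\bigl(y^2+\tfrac15(2\vartheta-1)y-\vartheta(1-\vartheta)|a|^2\bigr),\qquad y(0)=0.$$
The right-hand side is nonpositive at $y=0$ and positive for large negative $y$. Hence $y$ and $Y$ are bounded on $I_1$, and the same argument applies on $I_2$. The solution with $\delta=0$ is therefore global.

Choose $g(0)$ so small that \eqref{split} starts within $\epsilon/2$ of $\varphi e_1$ in $H^1$. At some time $T_*$ we have $g=1/2$. Since $\psi''\geq7/8$ on $[0,1]$, at that time
$$|v_x|=\tfrac25\,|\varphi'(x-q_1)-\varphi'(x-q_1-\tfrac12)|\geq\tfrac7{40}>\tfrac16\quad\text{a.e.}$$
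By continuous dependence, the solutions with small $\delta>0$ exist on $[0,T_*]$, keep the images of $I_1$ and $I_2$ disjoint on the circle, and converge to \eqref{split} in $C([0,T_*];H^1(\T))$. They are smooth solutions of \eqref{planar} with the required properties.
\end{proof}

\section{Comments}\label{comments}
The rate of decay in \eqref{small} is optimal. The second component $M_2$ of the momentum is transported as a measure by the Lipschitz field $u$. For every Lipschitz solution we therefore have
$$\|v(\cdot,t)\|_{H^1}\leq2^{-1/2}\|M_2(\cdot,0)\|_{L^1}.$$
Suppose that \eqref{small} holds for $k=2$ with $(1+|x|)^{p}$, $p>1$, in the denominator. Then $\|v\|_{H^1}$ remains $O(\epsilon)$, and by conservation of energy $\|u\|_{H^1}$ remains close to $\sqrt2$. So \eqref{gone} is impossible for small $\epsilon$.

Theorem \ref{main} makes no assertion after the time $T_*$. The absorption stage alone produces global solutions that leave the orbit of the peakon permanently. Their final speed can be arbitrarily small.

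\begin{proposition}
Let $\theta\in(0,1)$, $\epsilon>0$ and $k\geq1$. There is a Lipschitz solution on $[0,\infty)$ whose initial data satisfy \eqref{small}, with $w$ smooth, and such that
$$\|U(\cdot,t)-(c_\infty,\theta)\,e^{-|\cdot-q(t)|}\|_{H^1}\to0,\qquad q'(t)\to c_\infty\qquad\text{as }t\to\infty,$$
where $|c_\infty-\sqrt{1-\theta^2}|<\epsilon$.
\end{proposition}

\begin{proof}
Let $\gamma=0$, and let $s$ be nondecreasing from $0$ to $\theta$, constant near the endpoints, with $|\partial^js|\leq\tau\omega$ for $1\leq j\leq k+1$. This pair is $\tau$-admissible. Apply lemma \ref{exist} with $T\to\infty$. By lemma \ref{smooth}, the functions $n_1(\cdot,0)$ converge in $C^\infty[0,L]$ along a subsequence, and the limit gives \eqref{small} if $\tau$ is small. By continuous dependence, the limiting solution has $|Z|\leq2$, so it is global. It also has $\alpha\geq\kappa$ for large $t$, and $\ell\to0$. Hence $W\to F_0=(P_0,\theta)$, and $P_0=\lim\alpha(L,t)>0$. By \eqref{energy},
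$$\|U-W(0)e^{-|\cdot-q|}\|_{H^1}^2=2E-2|W(0)|^2=O(\ell).$$
Thus $P_0^2+\theta^2=E=1+O(\tau)$, and we take $c_\infty=P_0$.
\end{proof}

Three questions remain open. Our perturbations do not depend on the transverse variables, so they do not have finite energy on all of $\R^d$, and the case of localized perturbations is not settled. They also place momentum away from the crest, so the nonlinear stability of a planar front within the class of single curved sheets is undecided. Finally, on a torus of fixed period we have used perturbations that are small only in $H^1$. We do not know whether a periodic CH or $\mu$CH peakon can be destabilized by a perturbation that is small in every Sobolev norm.

\end{document}
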